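\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example*}{Example}
\newtheorem*{Notation}{Notation}

\newcommand{\Hgr}{{\sf H}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\phcol}{\textsf{pHcol}}
\newcommand{\pco}{\textsf{pCoh}}

\title{Smoothed Complexity of Persistent (Co)Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

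\begin{document}

\begin{abstract}
We consider the Vietoris--Rips filtration of an arbitrary set of $n$ points in $\Rr^d$ after a small Gaussian perturbation. Up to factors polynomial in $\log n$ and the inverse noise level, we prove that the persistent cohomology algorithm runs in expected time linear in the number of simplices, for every fixed dimension~$d$ and degree $k\ge1$, whereas for $k<d$ the classical homology algorithm is slower by a factor of at least $n^{k/d}$. We also construct a subfiltration which has a linear number of simplices in each dimension and exactly the same barcode.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Persistent homology is useful because it can be computed, and it can be computed much faster than theory predicts. The column algorithm \phcol\ of~\cite{ELZ02,ZC05} takes cubic time in the worst case~\cite{Mor05}. Nevertheless, barcodes are routinely obtained from filtrations with billions of simplices.

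Much of this success goes back to an observation of de~Silva, Morozov and Vejdemo-Johansson~\cite{dualities}. Homology and cohomology have the same barcode, and yet in their experiments the cohomology algorithm \pco\ ran more than thirty times faster than \phcol. Their advice to compute with cohomology has been widely followed, above all for Rips filtrations~\cite{gudhi,ripser}. Part of the gain is understood: cohomology has fewer columns to reduce to zero~\cite{ripser}. But a count of columns does not say what a column costs. It does not explain why one algorithm should run in nearly linear time, or why the other should fail to.

Two approaches to these questions have been tried. Suppose we want the barcode of $n$ points in $\Rr^d$ in degrees up to~$k$, so that the Rips filtration has $N=\Theta(n^{k+2})$ relevant simplices. Giunti, Houry, Kerber and S\"ols~\cite{GHKS} take the points uniformly at random from a cube, and bound the expected cost of \phcol\ by $O(n^{k+4}\log^{2k}n+n^{2k+3})$. Their proof rests on the fact that such a sample has no homology except at very small scales~\cite{kahle}, so it does not apply to data with any shape. Blaser, H{\o}ivik and V{\aa}gset~\cite{BHV} allow arbitrary points with distinct distances. For $k=1$ they obtain $O(n^6)$ for homology and $O(n^5)$ for cohomology, and they find a gap of a factor~$n$ between the two on collinear points and on regular polygons. All of the general bounds are far from linear in~$N$.

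Our goal is to answer both questions for Rips filtrations in the smoothed model of Spielman and Teng~\cite{ST04}. Fix $d$ and $k\ge1$. An adversary chooses $n$ points in the unit cube, and the order in which they are listed. Each point is then displaced by an independent Gaussian of standard deviation $\varepsilon\le1$. The cloud keeps whatever topology the adversary gave it above the noise level. Write $\poly$ for a fixed power of $\varepsilon^{-1}\log n$.

We prove that:
\begin{itemize}
\item
\pco\ runs in expected time $O(N\cdot\poly)$;
\item
if $k<d$ and $n\ge\poly$, then with high probability \phcol\ performs at least $N\cdot n^{k/d}/\poly$ column additions, whatever the adversary has chosen;
\item
the filtration contains a subfiltration of expected size $O(n+\poly)$, which can be found in about that time and has exactly the same barcode.
\end{itemize}
For uniform points in a cube the term $\poly$ disappears from the upper bounds, and the expected running time of \pco\ is $\Theta(N)$.

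The third statement has a consequence of its own. Sheehy's sparse filtration~\cite{sheehy} has linear size, but only approximates the barcode. The reduced filtration of Koyama, M\'emoli, Robins and Turner~\cite{KMRT} is exact, but has quadratic size already for $k=1$. In the worst case one cannot have both properties, since Euclidean Rips complexes can have superlinear Betti numbers~\cite{goff}. A little noise removes the conflict. As a result, the exact barcode can be computed in expected time $O(n^\omega\cdot\poly)$, where $\omega$ is a matrix multiplication exponent. The power of~$n$ does not depend on the degree.

The upper bounds come from one geometric fact: a point which is surrounded by earlier points can be deleted at all larger scales. The deletion is an instance of Virk's local domination~\cite{virk}. We verify it with Jung's theorem, which has been used before to contract Rips complexes of dense sets (see~\cite{WZ}), and we assemble the deletions in the manner of~\cite{sheehy}. Noise ensures that few points are left. For the lower bound, we show that \phcol\ is forced to subdivide large cycles down to the spacing of the sample. The probabilistic step there is a quantitative form of the absence of descending chains~\cite{DL}.

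\subsection{Outline of paper}

Section~\ref{sec:geometry} contains the geometry. In \ref{subsec:conventions}--\ref{subsec:sparse} everything is deterministic, and we construct the sparse filtration (Theorem~\ref{thm:exact}). In \ref{subsec:noise}--\ref{subsec:counting} we introduce the noise and bound its size (Theorem~\ref{thm:size}).

Section~\ref{sec:algorithms} analyses the algorithms: \pco\ in~\ref{subsec:pcoh} (Theorem~\ref{thm:pcoh}), and \phcol\ in \ref{subsec:phcol}--\ref{subsec:spheres} (Theorem~\ref{thm:phcol}).

In Section~\ref{sec:optimizations} we examine the standard optimizations, turn the sparse filtration into an algorithm, and collect the results for Gaussian noise.

\section{Geometry}
\label{sec:geometry}

\subsection{Conventions}
\label{subsec:conventions}

Coefficients lie in an arbitrary field. The integers $d\ge1$ and $k\ge1$ are fixed, and all implied constants may depend on them. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable; constants in moment bounds may also depend on~$q$. Field operations, operations on coordinates and dictionary operations have unit cost.

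\subsection{Rips filtrations}
\label{subsec:rips}

Let $P=(p_1,\dots,p_n)$, $n\ge k+2$, be a list of points in $\Omega=[0,1)^d$ with distinct pairwise distances. We call $p_i$ a \textbf{predecessor} of $p_j$ if $i<j$. A simplex is a nonempty subset of~$P$, and the \textbf{Rips complex} at scale~$r$ is
\[
X(r)=\{\tau\mid\diam\tau\le r\}.
\]
We order simplices by diameter, and break ties colexicographically: $\sigma$ comes before $\tau$ if the highest-numbered point of the symmetric difference $\sigma\triangle\tau$ belongs to~$\tau$. Faces then come before their cofaces.

The barcode in degrees at most~$k$ is determined by the simplices of dimension at most $k+1$. We list them in order as $\sigma_1,\dots,\sigma_N$, and write $X_i$ for the complex formed by the first~$i$. This list is the input to the algorithms.

\subsection{Boxes and guards}
\label{subsec:guards}

Throughout, $s$ denotes one of the numbers $1,\frac12,\frac14,\dots$. The grid of side~$s$ cuts $\Omega$ into half-open cubes, which we call \textbf{$s$-boxes}. Two $s$-boxes are \textbf{$\ell$-neighbours} if their lower corners differ by at most $\ell s$ in each coordinate; a box is its own neighbour. The \textbf{leader} of a nonempty box is its lowest-numbered point. Set
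\[
\lambda=\lceil4\sqrt d\,\rceil,\qquad\Lambda=\lceil(2\lambda+1)\sqrt d\,\rceil.
\]
A point $p$ is \textbf{$s$-exposed} if some $\lambda$-neighbour of its $s$-box contains no predecessor of~$p$. In particular, the leader of an $s$-box is $s$-exposed. We define
\[
\rho(p)=\Lambda\cdot\min\{s\mid p\text{ is not $s$-exposed}\},
\]
with $\rho(p)=\infty$ if there is no such~$s$. Thus a point with $\rho(p)>\Lambda s$ is $s$-exposed.

If $\rho(p)=\Lambda s$ is finite, the \textbf{guards} of~$p$ are the leaders of the $\lambda$-neighbours of its $s$-box.

\begin{Lemma}
\label{lem:guards}
Suppose $\rho(p)\le r<\infty$.
\begin{enumerate}
\item Every guard $w$ of $p$ is a predecessor of $p$, and $\rho(w)>\rho(p)$.
\item The set consisting of $p$ and its guards has diameter less than~$r$.
\item If $p\in\tau$ and $\diam\tau\le r$, then some guard of $p$ lies at distance less than $r$ from every point of~$\tau$.
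\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\rho(p)=\Lambda s$. Each neighbouring box contains a predecessor of~$p$, so its leader is one. That leader also leads its own box of side $s'$ for every $s'\le s$, so it is $s'$-exposed. This proves~(1). The points in~(2) lie in a half-open cube of side $(2\lambda+1)s$, so their distances are less than $\Lambda s\le r$.

For~(3), Jung's theorem gives a point $o$ in the convex hull of~$\tau$ with $|o-x|\le r/\sqrt2<3r/4$ for all $x\in\tau$. Put $t=4\sqrt d\,s/r\le1$ and $y=(1-t)p+to\in\Omega$. For $x\in\tau$,
\[
|y-x|<(1-t)r+\tfrac34tr=r-\sqrt d\,s.
\]
Also $|y-p|<tr\le\lambda s$, so the $s$-box containing $y$ is a $\lambda$-neighbour of the box of~$p$. Its leader is a guard within $\sqrt d\,s$ of~$y$.
\end{proof}

The next lemma is a form of local domination~\cite{virk}. We include the proof, since we need it for complexes which are not Rips complexes.

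\begin{Lemma}
\label{lem:delete}
Let $K$ be a simplicial complex on a subset of~$P$, and let $p$ be a vertex of $K$ with $\rho(p)\le r<\infty$. For $\tau\ni p$, let $G(\tau)$ be the set of guards of $p$ at distance less than $r$ from every point of~$\tau$. Suppose that every $\tau\in K$ containing $p$ satisfies
\[
\diam\tau\le r\quad\text{and}\quad\tau\cup G(\tau)\in K.
\]
Let $K-p$ be the subcomplex of simplices not containing~$p$. Then $K-p\hookrightarrow K$ is a homotopy equivalence.
\end{Lemma}

\begin{proof}
We obtain $K$ from $K-p$ by attaching a cone over the link $L$ of~$p$, so it suffices to show that $L$ is contractible. For each guard~$w$ let
\[
L_w=\{\theta\in L\mid w\in G(\theta\cup\{p\})\}.
\]
These subcomplexes cover~$L$, by Lemma~\ref{lem:guards}(3). Let $W$ be a nonempty set of guards, and pick $v\in W$. By the hypothesis and Lemma~\ref{lem:guards}(2), the complex $\bigcap_{w\in W}L_w$ contains the vertex~$v$, and contains $\theta\cup\{v\}$ whenever it contains~$\theta$. So every such intersection is a nonempty cone. By the nerve theorem, $L$ has the homotopy type of a simplex.
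\end{proof}

\subsection{The sparse filtration}
\label{subsec:sparse}

We let each point $p$ stop acquiring simplices at scale $\rho(p)$:
\[
Y=\{\tau\mid\diam\tau\le\rho(p)\text{ for all }p\in\tau\},\qquad Y(r)=Y\cap X(r).
\]
Write $S(r)=\{p\mid\rho(p)>r\}$ for the points still active at scale~$r$.

\begin{Theorem}
\label{thm:exact}
For every $P$ and every $r$, the inclusion $Y(r)\hookrightarrow X(r)$ is a homotopy equivalence. Hence the two filtrations have the same barcode in every degree.
\end{Theorem}

\begin{proof}
Delete the points outside $S(r)$ from both complexes, one at a time, in order of increasing~$\rho$. When we reach~$p$, its guards are still present by Lemma~\ref{lem:guards}(1), and every remaining point $q$ has $\rho(q)\ge\rho(p)$.

In what is left of $X(r)$, Lemma~\ref{lem:delete} applies with the parameter~$r$. In what is left of $Y(r)$, a set of remaining points containing~$p$ is a simplex exactly when its diameter is at most $\rho(p)$, so the lemma applies with the parameter $\rho(p)$. Both sequences of deletions end at the Rips complex of $S(r)$ at scale~$r$. Its inclusions in $Y(r)$ and $X(r)$ are therefore homotopy equivalences, and the theorem follows.
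\end{proof}

An algorithm also passes through the complexes $X_i$, in which only some of the simplices of a given diameter are present. The same argument controls these.

\begin{Proposition}
\label{prop:betti}
Let $r=\diam\sigma_i$ and $j\le k$. Then $\dim\Hgr^j(X_i)$ is at most the number of $j$-simplices of diameter at most~$r$ with vertices in $S(r)\cup\sigma_i$.
\end{Proposition}

\begin{proof}
Let $K$ consist of the simplices, of all dimensions, which come no later than~$\sigma_i$. Its $(k+1)$-skeleton is~$X_i$. Delete the points outside $S(r)\cup\sigma_i$ in order of increasing~$\rho$. It suffices to check the hypothesis of Lemma~\ref{lem:delete} at each such point~$p$. As before, the guards of $p$ are present.

Let $p\in\tau\in K$. If $\diam\tau<r$, then $\tau\cup G(\tau)$ also has diameter less than~$r$. If $\diam\tau=r$, then the highest-numbered point $q$ of $\tau\triangle\sigma_i$ lies in~$\sigma_i$. Since $p\in\tau\setminus\sigma_i$, the point $p$ and all its guards are predecessors of~$q$. Adjoining $G(\tau)$ changes neither the diameter nor~$q$. In both cases $\tau\cup G(\tau)\in K$.
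\end{proof}

\subsection{Noise}
\label{subsec:noise}

Let $\kappa\ge1$. A random list $P$ is \textbf{$\kappa$-smooth} if the points $p_i$ are independent, and each has a positive density $f_i$ on $\Omega$ whose logarithm is $\kappa$-Lipschitz. The densities may all be different, and may be exponentially small in $\kappa$ over most of the cube.

\begin{Example*}
Uniform points in the cube are $1$-smooth.
\end{Example*}

\begin{Proposition}
\label{prop:gauss}
Fix $A>0$. Displace each of $x_1,\dots,x_n\in[0,1]^d$ by an independent Gaussian with covariance $\varepsilon^2I$, where $\varepsilon\le1$. After a fixed similarity, the resulting list can be coupled with a $\kappa$-smooth list, $\kappa=O_A(\varepsilon^{-1}\log n)$, so that they agree with probability at least $1-n^{-A}$.
\end{Proposition}

\begin{proof}
Let $T=C\sqrt{\log n}$. Define $\psi(t)=t^2/2$ for $t\le T$, and $\psi(t)=Tt-T^2/2$ for $t\ge T$. On the cube $[-T\varepsilon,1+T\varepsilon)^d$, take the $i$-th density proportional to $\exp(-\psi(|x-x_i|/\varepsilon))$. Its logarithm is $(T/\varepsilon)$-Lipschitz, so rescaling the cube to $\Omega$ gives $\kappa=T/\varepsilon+2T^2$. This density is proportional to the Gaussian on the ball $|x-x_i|<T\varepsilon$, and both have mass $O(T^de^{-T^2/2})$ outside that ball. Take $C$ large.
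\end{proof}

From now on $P$ is $\kappa$-smooth.

\begin{Notation}
We put $\gamma=\kappa^{d(k+2)}$. We let $\delta$ be the largest~$s$ with $s\le1/\kappa$, and $s_0$ the largest~$s$ with $s^d\le1/n$. The expected number of points in a box $Q$ is $\mu(Q)$. A simplex has \textbf{level}~$s$ if its diameter lies in $(\Lambda s,2\Lambda s]$. Every simplex other than a vertex has exactly one level.
\end{Notation}

We use smoothness only through the inequality
\begin{equation}
\label{eqn:compare}
f_i(x)\le e^tf_i(y)\quad\text{whenever }|x-y|\le t\delta.
\end{equation}
Integrating it over a $\delta$-box shows that $f_i=O(\kappa^d)$.

\subsection{Counting}
\label{subsec:counting}

Call $p$ \textbf{$s$-early} if some $2\Lambda$-neighbour of its $s$-box contains no predecessor of~$p$. Exposed points are early.

\begin{Lemma}
\label{lem:race}
There are constants $c,C>0$ such that, for $s\le\delta$, a given $s$-box contains $t$ or more $s$-early points with probability at most $Ce^{-ct}$.
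\end{Lemma}

\begin{proof}
Suppose the box $Q$ has $t\ge2$ early points. The last of them has no predecessor in some neighbour $Q'\ne Q$. Hence the first $t$ points of $P$ to fall in $Q\cup Q'$ all fall in~$Q$. Fix $Q'$, and condition on the set of indices $i$ with $p_i\in Q\cup Q'$. These points choose between the two boxes independently, and by~\eqref{eqn:compare} each chooses $Q'$ with probability bounded below by a positive constant. There are $O(1)$ choices for~$Q'$.
\end{proof}

For an $s$-box $Q$ with $s\le\delta$, let $Z_Q$ be the number of $s$-exposed points in the $2\Lambda$-neighbours of~$Q$. Let $Z$ be the total number of $\delta$-exposed points. By the lemma and the triangle inequality,
\begin{equation}
\label{eqn:Z}
\|Z_Q\|_q=O(1),\qquad\|Z\|_q=O(\kappa^d).
\end{equation}

\begin{Theorem}
\label{thm:size}
For $j\le k+1$, the expected number of $j$-simplices of $Y$ is $O(n+\kappa^{d(j+1)})$.
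\end{Theorem}

\begin{proof}
We may assume $j\ge1$. The vertices of a simplex of $Y$ of level~$s$ satisfy $\rho>\Lambda s$. If $s>\delta$ they are $\delta$-exposed, so these levels contribute at most $Z^{j+1}$ simplices altogether. By~\eqref{eqn:Z}, this accounts for the second term.

If $s\le\delta$ the vertices are $s$-exposed, and level $s$ contributes at most $\sum_Q\binom{Z_Q}{j+1}$, summed over $s$-boxes. The number of all points in the $2\Lambda$-neighbours of $Q$ is a sum of independent indicators with mean $O(\mu(Q))$, by~\eqref{eqn:compare}. So $\Ex\binom{Z_Q}{j+1}=O(\mu(Q)^{j+1})$. Together with~\eqref{eqn:Z} this gives
\[
\Ex\binom{Z_Q}{j+1}=O\bigl(\min\{1,\mu(Q)^2\}\bigr).
\]
Now fix a $\delta$-box, with expected count~$\mu$. It contains $2^{dl}$ boxes of side $2^{-l}\delta$, each with expected count $O(2^{-dl}\mu)$. Their total contribution is at most a constant times
\[
\sum_{l\ge0}\min\{2^{dl},\,2^{-dl}\mu^2\}\le4\mu.
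\]
The values of $\mu$ add up to~$n$.
\end{proof}

We also need a crude count for the Rips complex itself. Let $M_j(s)$ be the number of all simplices of dimension at most~$j$ and diameter at most $2\Lambda s$.

\begin{Lemma}
\label{lem:M}
For $s\ge s_0$ and $j\le k+1$, we have $\|M_j(s)\|_3=O(\gamma\,n^{j+1}s^{dj})$.
\end{Lemma}

\begin{proof}
The number of points in the $2\Lambda$-neighbours of an $s$-box is a sum of independent indicators with mean $O(\kappa^dns^d)$. Since $\kappa^dns^d\ge2^{-d}$, each of its $L^q$ norms is $O(\kappa^dns^d)$ as well. The sum of the $(j+1)$-th powers of these $s^{-d}$ numbers is an upper bound for $M_j(s)$.
\end{proof}

\section{Matrix Algorithms}
\label{sec:algorithms}

Both algorithms are now run on the whole list $\sigma_1,\dots,\sigma_N$. They are given no geometric information.

\subsection{The cohomology algorithm}
\label{subsec:pcoh}

We recall \pco\ from~\cite{circular,dualities}. For each degree $j\le k$ it keeps a list of \textbf{live} cocycles, each stored as a dictionary of its nonzero entries. After step~$i$ they represent a basis of $\Hgr^j(X_i)$.

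\begin{algorithm}
\caption{Cohomology algorithm \pco.}
\begin{algorithmic}
\FOR{$i=1$ to $N$}
  \STATE compute $c_z=z(\partial\sigma_i)$ for each live $z$ of degree $\dim\sigma_i-1$
  \IF{every $c_z$ is zero}
    \STATE the cocycle $\sigma_i^*$ is born (it need not be stored if $\dim\sigma_i=k+1$)
  \ELSE
    \STATE let $y$ be the youngest live cocycle with $c_y\ne0$
    \FOR{each other $z$ with $c_z\ne0$}
      \STATE $z=z-(c_z/c_y)\,y$ \COMMENT{an addition}
    \ENDFOR
    \STATE discard $y$, and pair its birth with $i$
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

Let $b_i=\sum_{j\le k}\dim\Hgr^j(X_i)$ be the number of live cocycles after step~$i$, and let $\bar b_i=\max_{h\ge i}b_h$.

\begin{Lemma}
\label{lem:cost}
Algorithm \pco\ performs at most $\sum_{\dim\sigma_i\le k}\bar b_i$ additions, at a total cost of $O\bigl(\sum_{\dim\sigma_i\le k}\bar b_i^{\,2}\bigr)$. Everything else costs $O\bigl(\sum_ib_i\bigr)$.
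\end{Lemma}

\begin{proof}
Each evaluation takes $O(1)$ look-ups, and $b_i\ge1$, which gives the last claim. A cocycle $y$ born at step $g$ and discarded at step~$h$ is added to at most $b_{h-1}\le\bar b_g$ others, which gives the first.

Only younger cocycles are ever added to~$y$. By induction, its support consists of simplices $\sigma_i$ with $g\le i<h$. We charge the work done with each entry of $y$ to the corresponding~$\sigma_i$. This charge is $O(b_{h-1})=O(\bar b_i)$. Only the $b_i$ cocycles which are live after step~$i$ can charge~$\sigma_i$.
\end{proof}

\begin{Theorem}
\label{thm:pcoh}
On a $\kappa$-smooth list, the expected running time of \pco\ is $O(\kappa^{3d(k+2)}N)$. The expected number of additions is $O(\kappa^{2d(k+2)}n^{k+1}\log n)$.
\end{Theorem}

\begin{proof}
Divide the simplices into groups indexed by $s\ge s_0$. Group $s_0$ contains all those of diameter at most $2\Lambda s_0$, and group $s>s_0$ contains those of level~$s$. If $\sigma_i$ has level~$s$ and diameter~$r$, then the points of $S(r)$ are $\min\{s,\delta\}$-exposed. Using Proposition~\ref{prop:betti} in the last two cases below, we find that for $\sigma_i$ in group~$s$,
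\[
b_i\le
\begin{cases}
M_k(s_0)&\text{if }s=s_0,\\
\sum_Q(Z_Q+k+2)^{k+1}&\text{if }s_0<s\le\delta,\\
(Z+k+2)^{k+1}&\text{if }s>\max\{s_0,\delta\},
\end{cases}
\]
where $Q$ runs over the $s$-boxes. By Lemma~\ref{lem:M} and~\eqref{eqn:Z}, the three bounds have $L^3$ norms $O(\gamma s_0^{-d})$, $O(s^{-d})$ and $O(\gamma)$. The third does not depend on~$s$. So if $B(s)$ is the maximum of $b_i$ over group $s$ and all later groups, summing a geometric series gives
\[
\|B(s)\|_3=O(\gamma s^{-d}).
\]

For $\sigma_i$ in group $s$ we have $b_i\le\bar b_i\le B(s)$. By H\"older's inequality and Lemma~\ref{lem:M},
\begin{alignat}{2}
\Ex\sum_ib_i
&\le\sum_{s\ge s_0}\Ex\bigl[M_{k+1}(s)B(s)\bigr]
&&=O\Bigl(\gamma^2n^{k+2}\sum_{s\ge s_0}s^{dk}\Bigr),\notag\\
\Ex\sum_{\dim\sigma_i\le k}\bar b_i^{\,2}
&\le\sum_{s\ge s_0}\Ex\bigl[M_k(s)B(s)^2\bigr]
&&=O\Bigl(\gamma^3n^{k+1}\sum_{s\ge s_0}s^{d(k-2)}\Bigr),\label{eqn:updates}\\
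\Ex\sum_{\dim\sigma_i\le k}\bar b_i
&\le\sum_{s\ge s_0}\Ex\bigl[M_k(s)B(s)\bigr]
&&=O\Bigl(\gamma^2n^{k+1}\sum_{s\ge s_0}s^{d(k-1)}\Bigr).\notag
\end{alignat}
Since $k\ge1$, the three sums on the right are $O(1)$, $O(n)$ and $O(\log n)$. Lemma~\ref{lem:cost} completes the proof.
\end{proof}

\begin{Remark}
For $k=1$ the theorem holds with any rule for breaking ties. The unique edge of a given diameter must come before the triangles of that diameter, and triangles can only decrease~$b_i$.
\end{Remark}

\subsection{The column algorithm}
\label{subsec:phcol}

Algorithm \phcol\ produces a decomposition $R=DV$ of the boundary matrix~$D$. We index columns by simplices, and write $\low(\eta)$ for the last simplex with a nonzero coefficient in $R[\eta]$. The algorithm takes each $\tau$ in turn, starting from $R[\tau]=\partial\tau$ and $V[\tau]=\tau$. As long as some earlier $\eta$ has $\low(\eta)=\low(\tau)$, it cancels that entry by adding a multiple of $R[\eta]$ to $R[\tau]$, and does the same in~$V$. Let $A(\tau)$ be the number of additions made to column~$\tau$.

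\begin{Theorem}
\label{thm:phcol}
Let $1\le k<d$. There is a constant $c$ such that, if $n$ is sufficiently large and $n\ge(\kappa\log n)^c$, then every $\kappa$-smooth list satisfies
\[
\sum_{\dim\tau=k+1}A(\tau)\;\ge\;\frac{n^{k+2+k/d}}{(\kappa\log n)^c}
\]
with probability at least $1-1/n$.
\end{Theorem}

The proof appears in Section~\ref{subsec:spheres}. It uses the following description of $A(\tau)$. Since $\Hgr_k(X_N)=0$, the nonzero columns $R[\eta]$ with $\dim\eta=k+1$ form a basis for the $k$-cycles. We obtain the \textbf{expansion} of a cycle in this basis by repeatedly cancelling its last simplex with the unique column that has that low. Each step contributes a different basis element. In particular, the expansion of $\partial\tau$ has at most $A(\tau)+1$ terms.

\subsection{Columns are local}
\label{subsec:local}

The \textbf{centre} of a simplex is the midpoint of its longest edge. A simplex of diameter~$r$ lies within $\sqrt3\,r/2$ of its centre.

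\begin{Lemma}
\label{lem:local}
Let $\sigma=\low(\eta)$ be a $k$-simplex of level~$s$, and suppose that the $s$-box containing its centre contains a point of~$P$. Then every simplex in $V[\eta]$ has the same longest edge as~$\sigma$, and each of its vertices is a vertex of $\sigma$ or is $s$-early.
\end{Lemma}

\begin{proof}
Let $e$ be the longest edge of~$\sigma$, with length $r$ and midpoint~$m$. Let $a$ be the leader of the box containing~$m$. Then $|a-m|<\sqrt d\,s<r/9$. So $a$ is not an endpoint of~$e$, and it lies at distance less than $(\sqrt3/2+1/9)r<r$ from every vertex of every simplex with longest edge~$e$.

Let $\mathcal I$ be the set of simplices, of all dimensions, which have longest edge~$e$ and agree with $\sigma$ on the points numbered after~$a$. By the tie-breaking rule, $\mathcal I$ is an interval in the order on simplices. It is closed under adjoining and removing~$a$. Let $K\subset K'$ be the complexes just before and just after this interval. Coning with~$a$ contracts the relative chain complex of $(K',K)$, so $\Hgr_*(K)\to\Hgr_*(K')$ is an isomorphism. The class born at~$\sigma$ must therefore die within the interval. Pairs in degree $k$ are unaffected by passing to the $(k+1)$-skeleton, so $\eta\in\mathcal I$.

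Every simplex in $V[\eta]$ lies between $\low(\eta)$ and~$\eta$. This holds for all nonzero columns by induction, because a column added to~$\eta$ precedes~$\eta$ and has its low after the final low of~$\eta$. Hence $V[\eta]$ is supported in~$\mathcal I$.

Finally, let $p$ be a vertex of a simplex in $\mathcal I$. If $p$ is numbered after~$a$, then $p\in\sigma$. Otherwise the box containing~$m$ has no predecessor of~$p$. Since $|p-m|\le2\Lambda s$, the point $p$ is $s$-early.
\end{proof}

\subsection{Cycles do not drift}
\label{subsec:drift}

A single step of an expansion is local, but many steps could add up to a long journey. We show that they do not.

A \textbf{descent} at level~$s$ is a sequence of pairwise disjoint edges of level~$s$ and decreasing lengths, with $s$-early endpoints, in which consecutive midpoints are at most $6\Lambda s$ apart.

Choose a $\delta$-box $Q_0$ with $\mu(Q_0)\ge n\delta^d$. Let $s_1$ be the smallest $s$ with $ns^d\ge C_1\log n$, where $C_1$ is a large constant. Under the hypothesis of Theorem~\ref{thm:phcol} we have $s_1\le\delta$.

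\begin{Lemma}
\label{lem:good}
There are constants $c_2,C_2>0$ such that, with probability at least $1-1/n$, the following hold for all $s_1\le s\le\delta$.
\begin{enumerate}
\item Every $s$-box in $Q_0$ contains at least $c_2ns^d$ points.
\item Every $s$-box contains $O(\log n)$ points which are $s$-early.
\item Every descent at level $s$ has at most $C_2\log^2n$ edges.
\end{enumerate}
\end{Lemma}

\begin{proof}
There are at most $n$ boxes to consider. By~\eqref{eqn:compare}, an $s$-box in $Q_0$ has expected count at least a constant times $ns^d$. So (1) follows from Chernoff's bound, and (2) from Lemma~\ref{lem:race}, each with failure probability at most $n^{-2}$.

For~(3), fix $s$ and condition on the $s$-box of every point. This determines the $s$-early points, and we may assume that (2) holds for this~$s$. The points remain independent, with densities $O(s^{-d})$ on their boxes. Hence the length of any edge has density $O(1/s)$ on $(0,2\Lambda s]$. The lengths of $L$ disjoint edges are independent, so the probability that they all lie in this interval and decrease is at most
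\[
O(1/s)^L\,\frac{(2\Lambda s)^L}{L!}=\frac{O(1)^L}{L!}.
\]
There are at most $n^2$ candidates for the first edge of a descent. The endpoints of each later edge are early points in boxes within $O(s)$ of the previous edge's boxes, which leaves $O(\log^2n)$ candidates. A descent with $L$ edges therefore exists with probability at most $n^2(C\log^2n/L)^L$, for a constant~$C$. For $L=\lceil2C\log^2n\rceil$ this is at most $n^22^{-L}$. There are $O(\log n)$ values of~$s$.
\end{proof}

Assume from now on that these three statements hold. Given a $k$-cycle~$z$, carry out the steps of its expansion until no simplex of level $s_1$ or more remains. We call the cycle which is left the \textbf{refinement} of~$z$. Its simplices have diameter at most $\Lambda s_1$.

\begin{Proposition}
\label{prop:drift}
There is a constant $c_3>0$ with the following property. Let $z$ be a $k$-cycle whose simplices have diameter at most $c_3\delta/\log^2n$, and whose vertices are at distance at least $\delta/8$ from $\Rr^d\setminus Q_0$. Then for every column $\eta$ used in refining~$z$, each simplex of $V[\eta]$ lies within $\delta/100$ of a vertex of~$z$, and $R[\eta]$ has $O(\log^{k+1}n)$ nonzero entries.
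\end{Proposition}

\begin{proof}
We show by induction that the simplex cancelled at each step has its centre within $\delta/200$ of a vertex of~$z$. That centre is then in $Q_0$, so Lemma~\ref{lem:local} applies, by Lemma~\ref{lem:good}(1). Both conclusions follow: the first because diameters are at most $\delta/200$, and the second because $V[\eta]$ involves only $O(\log n)$ vertices, by Lemma~\ref{lem:good}(2).

When a simplex is cancelled using $R[\eta]$, call the other simplices of $R[\eta]$ its children. The simplex about to be cancelled is the last member of a lineage which starts in~$z$, each member being a child of the previous one. Diameters do not increase along the lineage. By induction, Lemma~\ref{lem:local} applies to all the parents.

Consider the members of the lineage with a given level~$s$. Let $m_0,\dots,m_t$ be their centres, and put $h=2\Lambda s$. Consecutive centres are within $h$ of each other. Every vertex of these simplices is $s$-early or belongs to the first of them, and in the latter case it lies within $h$ of~$m_0$.

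Put $i_0=0$. Given $i_l$, find the last index whose centre is within $2h$ of $m_{i_l}$. If that index is~$t$, stop; otherwise let $i_{l+1}$ be the next index. The selected centres are more than $2h$ apart from each other, and consecutive ones are at most $3h$ apart. So the longest edges at $i_1,i_2,\dots$ are disjoint from each other and from the first simplex, and they form a descent. Lemma~\ref{lem:good}(3) now gives $|m_t-m_0|=O(s\log^2n)$.

Passing from level~$s$ to a lower level moves the centre by at most~$h$. Summing the geometric series over the levels, the total displacement is $O(c_3\delta)$. This completes the induction if $c_3$ is small enough.
\end{proof}

\subsection{Spheres}
\label{subsec:spheres}

We now build a sphere from a few large simplices. It cannot drift, so it cannot shrink, and its refinement must have many small ones.

\begin{proof}[Proof of Theorem~\ref{thm:phcol}]
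Let $s_2$ be the largest $s$ with $3\sqrt d\,s\le c_3\delta/\log^2n$. If $c$ is large enough, then $s_2\ge s_1$. Let $o$ be the centre of the cube~$Q_0$. Since $k<d$, there is a coordinate $(k+1)$-plane $\Pi$ through~$o$. Let $T$ be the boundary of the cube in $\Pi$ with centre $o$ and side $\delta/2$. Cut $T$ along the grid of side~$s_2$, and triangulate it without new vertices. The number $|T|$ of its $k$-simplices is $O(\log^{2k}n)$.

For $x=o$ and for each vertex $x$ of~$T$, choose a point $\varphi(x)\in P$ in the $s_2$-box with lower corner~$x$. These boxes are distinct and lie in~$Q_0$. The image under $\varphi$ of the fundamental cycle of $T$ is
\begin{equation}
\label{eqn:cone}
z=\sum_\theta\pm\,\partial\tau_\theta,\qquad\tau_\theta=\varphi(\theta\cup\{o\}),
\end{equation}
where $\theta$ runs over the $k$-simplices of~$T$. Proposition~\ref{prop:drift} applies to~$z$. Let $z'$ be its refinement.

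Regard all chains as affine singular chains in $\Rr^d$, and let $U$ be the $\delta/16$-neighbourhood of~$T$. The difference $z-z'$ is a combination of the boundaries $\partial V[\eta]$, with each $V[\eta]$ inside~$U$. A straight-line homotopy in $U$ carries $z$ to the fundamental cycle of~$T$. So $z'$ is homologous in $U$ to that cycle.

Let $\pi\colon U\to S^k$ be orthogonal projection to $\Pi$, followed by radial projection to the unit sphere about~$o$. This map is $O(1/\delta)$-Lipschitz and restricts to a homeomorphism on~$T$. Hence $\pi(z')$ is nonzero in $\Hgr_k(S^k)$, and the images of its simplices cover~$S^k$. Each image has diameter $O(s_1/\delta)$. It follows that $z'$ has at least a constant times $(\delta/s_1)^k$ simplices.

Each step of the refinement creates $O(\log^{k+1}n)$ simplices, and accounts for one term in the expansion of~$z$. On the other hand, by~\eqref{eqn:cone} that expansion has at most $\sum_\theta(A(\tau_\theta)+1)$ terms. Therefore
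\[
(\delta/s_1)^k=O\Bigl(\log^{k+1}n\cdot\Bigl(|T|+\sum_\theta A(\tau_\theta)\Bigr)\Bigr).
\]
Recall that $\delta>1/(2\kappa)$ and $s_1^d=O(n^{-1}\log n)$. If $c$ is large enough the term $|T|$ is negligible, and for a constant $c_4$ we obtain
\begin{equation}
\label{eqn:onesphere}
\sum_\theta A(\tau_\theta)\ge\frac{n^{k/d}}{(\kappa\log n)^{c_4}}.
\end{equation}

This holds for every choice of~$\varphi$, so we may choose the points $\varphi(x)$ independently and uniformly from their boxes. By Lemma~\ref{lem:good}(1), each $\tau_\theta$ is then uniformly distributed on a set of at least $(c_2ns_2^d)^{k+2}$ simplices. These sets are disjoint for different~$\theta$. Averaging~\eqref{eqn:onesphere} gives
\[
\sum_{\dim\tau=k+1}A(\tau)\ge(c_2ns_2^d)^{k+2}\,\frac{n^{k/d}}{(\kappa\log n)^{c_4}},
\]
and the theorem follows because $1/s_2=O(\kappa\log^2n)$.
\end{proof}

\section{Optimizations}
\label{sec:optimizations}

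\subsection{Clearing and compression}

Theorem~\ref{thm:phcol} counts additions, so it does not depend on how columns are stored. It also survives the two usual improvements to \phcol. Clearing~\cite{twist} never applies to a column of top dimension. Deleting the rows of negative simplices~\cite{ELZ02} changes no additions, since the last simplex of a cycle is positive.

On the cohomology side, the usual variant reduces the anti-transposed matrix column by column, with clearing. This performs the same additions as \pco, in a different order (see \cite{dualities}): in both, a cocycle is corrected at the first simplex on which its coboundary is nonzero, using the final form of the younger cocycle which dies there. So the count of additions in Theorem~\ref{thm:pcoh} applies to it as well. A coboundary has at most $n$ times as many entries as its cochain. By~\eqref{eqn:updates}, the expected cost of this variant is $O(\gamma^3N\log n)$ for $k\ge2$, and $O(\gamma^3n^4)$ for $k=1$.

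\subsection{Computing with the sparse filtration}

If only the barcode is wanted, most simplices need never be generated. Let $\omega\in(2,3]$ be such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ field operations. The barcode of a filtration with $m$ simplices can then be computed in $O(m^\omega)$ operations~\cite{MMS11}.

\begin{Corollary}
\label{cor:fast}
For a $\kappa$-smooth list, the $(k+1)$-skeleton of $Y$ can be listed in expected time $O((n+\gamma)\log(n\kappa))$. The exact Rips barcode in degrees at most~$k$ can be computed in expected time $O((\gamma n)^\omega)$.
\end{Corollary}

\begin{proof}
Halve $s$ repeatedly, storing the occupied boxes and their leaders in a dictionary, until no two points lie in $2\Lambda$-neighbouring boxes. Each round takes time $O(n)$, and the rounds together determine~$\rho$. The probability that two points lie within distance $t$ of each other is $O(n^2\kappa^dt^d)$, so the expected number of rounds is $O(\log(n\kappa))$.

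For each $s$ and each occupied $s$-box, collect the points with $\rho>\Lambda s$ in its $2\Lambda$-neighbours, and test their subsets of size between $2$ and $k+2$. The proof of Theorem~\ref{thm:size} bounds the expected number of tests by $O(n)$ for all $s\le\delta$ together, and by $O(\gamma)$ for each $s>\delta$.

Finally, the size $m$ of the skeleton satisfies
\[
m\le M_{k+1}(s_0)+\sum_{s_0<s\le\delta}\sum_QZ_Q^{k+2}+Z^{k+2}.
\]
So $\|m\|_\omega\le\|m\|_3=O(\gamma n)$, and Theorem~\ref{thm:exact} gives the result.
\end{proof}

\subsection{Practice}

We return to the model of the introduction.

\begin{Corollary}
Displace an arbitrary list of $n$ points in $[0,1]^d$ by independent Gaussians with covariance $\varepsilon^2I$, where $\varepsilon\le1$. There is a constant $c=c(d,k)$ for which the following bounds hold, with $F=(\varepsilon^{-1}\log n)^c$.
\begin{center}
\upshape
\begin{tabular}{l|l}
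Quantity & Bound\\
\hline\hline
expected time of \pco & $O(F\,n^{k+2})$\\
expected additions in \pco & $O(F\,n^{k+1})$\\
additions in \phcol & at least $n^{k+2+k/d}/F$\\
\hline
expected size of an exact subfiltration & $O(n+F)$\\
expected time for the exact barcode & $O(F\,n^\omega)$
\end{tabular}
\end{center}
The lower bound holds with probability at least $1-2/n$, provided $k<d$, $n$ is sufficiently large, and $n\ge F$.
\end{Corollary}

\begin{proof}
If a point leaves the cube of Proposition~\ref{prop:gauss}, or the construction of $Y$ takes more than $N^3$ steps, use the full filtration instead. Every quantity in the table is then $O(N^3)$ on every input. Apply Proposition~\ref{prop:gauss} with $A=3(k+2)$, so that the failure of the coupling contributes $O(1)$ to each expectation. By Markov's inequality, running out of time adds only $O(n+F)$ to the expected size. The bounds now follow from Theorems~\ref{thm:size}, \ref{thm:pcoh} and~\ref{thm:phcol}, and Corollary~\ref{cor:fast}.
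\end{proof}

These results have definite limits. The constants and the exponent $c$ grow quickly with $d$ and~$k$, and we have not tried to optimize them. The analysis of the two algorithms uses the tie-breaking rule of Section~\ref{subsec:rips}; for $k=1$ it agrees with the lexicographic rule, but for $k\ge2$ we do not treat the latter. We have no lower bound for \phcol\ when $k\ge d$. Nor do we prove linear time on filtrations which have only $O(n)$ simplices, such as $Y$ or a typical alpha filtration.

\bigskip
{\bf Conclusion.} On the Rips filtration of a noisy point cloud, the cohomology algorithm pays for the classes which are alive, and few are alive at the scales where most simplices appear. The homology algorithm pays for subdividing large cycles down to the spacing of the sample. For $k<d$ the difference is a power of~$n$, whatever the shape of the data.

\end{document}
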